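\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Conifold transitions of a rigid Calabi--Yau 3-fold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every pair of integers $(a,b)$ with $a,b\geq 7$ and $a+b\leq 32$ is the pair of Hodge numbers $(h^{1,1},h^{2,1})$ of a simply connected projective Calabi--Yau 3-fold. All 190 pairs are obtained from the rigid 3-fold $\ZZ$ which resolves $E^3/\mathbb{Z}_3$, by flops followed by one conifold transition. To this end we construct projective models of $\ZZ$ with 108 and 117 nodes and study the relations among the contracted curves. The same method gives examples with $h^{1,1}+h^{2,1}=12$.
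\end{abstract}

\maketitle

\section{Introduction}

Mirror symmetry predicts that, apart from rigid cases, the set of Hodge pairs $(h^{1,1},h^{2,1})$ of Calabi--Yau 3-folds is symmetric. It does not say which pairs occur. Toric hypersurfaces \cite{KS} give a great many pairs, but very few for which the \emph{height} $h^{1,1}+h^{2,1}$ is small. Examples of small height have been found mainly by taking quotients and by following conifold transitions, cf.\ \cite{CD}, \cite{BK}, \cite{Da}. Those of height at most 24 are collected in \cite{CCM}. Many entries of that list are not simply connected, and the list has gaps. For instance it contains neither $(11,13)$ nor $(13,11)$, while $(14,10)$ and $(15,9)$ appear only as presumed mirrors.

One of the entries comes from the rigid 3-fold $\ZZ$ of \cite{Be}, \cite{SW}, the crepant resolution of $E^3/\mathbb{Z}_3$, where $E$ is the elliptic curve with an automorphism of order 3 fixing the origin. Filippini and Garbagnati \cite{FG} contracted 27 rational curves on $\ZZ$ and smoothed the resulting nodes. They obtained the pair $(15,6)$, of height 21, and from 18 of these curves the pair $(20,2)$. They also suggested that other singular models of $\ZZ$ should be examined.

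Here we show that the singular models of $\ZZ$ fill a whole region of the Hodge plot. Our main result, Theorem \ref{thm: main}, is that \emph{each of the 190 pairs with
$$h^{1,1}\geq 7,\qquad h^{2,1}\geq 7,\qquad h^{1,1}+h^{2,1}\leq 32$$
is realized by a simply connected projective Calabi--Yau 3-fold, obtained from a flop of $\ZZ$ by one conifold transition.} The same holds for six further pairs of heights 12 and 13. Some of these pairs are known from other constructions, and we do not claim that each of them is new. What is new is that the region has no gaps, even among simply connected 3-folds and without assuming that mirrors exist.

In Section \ref{sec: divisors} we describe the divisors on $\ZZ$ by Hermitian forms, as in \cite{FG}, and prove a criterion for nefness. In Section \ref{sec: models} we apply it to the lattices $E_6$ and $E_6^*$, viewed over the Eisenstein integers, and obtain models with 108 and 117 nodes. In Section \ref{sec: other} we explain which sets of nodes can be smoothed after resolving the others. This step rests on the work of Friedman \cite{Fr}, Kawamata \cite{Ka} and Tian \cite{Ti}; partial smoothings of this kind were studied by Namikawa \cite{Na}, and flops of $\ZZ$ by Oguiso \cite{Og}. In Section \ref{sec: smoothings} we construct two families of such sets and prove the theorem.

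\section{Divisors and curves on $\ZZ$}\label{sec: divisors}

By a Calabi--Yau 3-fold we mean a smooth projective 3-fold with trivial canonical bundle and $h^{1,0}=h^{2,0}=0$.

Let $\zeta$ be a primitive third root of unity, $\OO=\mathbb{Z}[\zeta]$, $\theta=\zeta-\zeta^2$ and $E=\C/\OO$. Then $\OO/\theta=\F_3$ and $(1-\zeta^k)/\theta\equiv k \pmod\theta$. For any $\OO$-lattice $\Lambda\subset\C^3$ we have $\C^3/\Lambda\simeq E^3$, compatibly with the multiplication $\varphi$ by $\zeta$. So we may describe $\ZZ$ by means of any such $\Lambda$. Multiplication by $\theta$ identifies the fixed locus of $\varphi$ with
$$V:=\Lambda/\theta\Lambda\simeq\F_3^3.$$
Let $\beta:\widetilde{E^3}\to E^3$ be the blow up of $V$, with exceptional divisors $\widetilde{B}_p$, $p\in V$. Let $\pi:\widetilde{E^3}\to\ZZ$ be the quotient by $\varphi$ and $B_p=\pi(\widetilde{B}_p)\simeq\PP^2$. The 3-fold $\ZZ$ is Calabi--Yau with $h^{1,1}=36$ and $h^{2,1}=0$ (cf.\ \cite[Section 2]{FG}). It is simply connected, because $\Lambda\rtimes\langle\varphi\rangle$ is generated by elements having a fixed point on $\C^3$ (cf.\ \cite{Ar}, \cite{Be}).

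\subsection{Hermitian forms}

The real N\'eron--Severi space of $E^3$ is the space of Hermitian forms $H$ on $\C^3$ (cf.\ \cite[Section 3]{FG}). We normalize this identification so that a fiber of the map $E^3\to E$ given by a primitive $w\in Hom_\OO(\Lambda,\OO)$ has class $|w|^2$. Determinants are taken in $\OO$-bases. Then $H^3=6\det H$, and the restriction of $H$ to a fiber of $w$ has self-intersection $2\det(H|_{\ker w})$. If $H$ is positive definite, with dual form $H^{-1}$, the cofactor formula gives
\begin{equation}\label{eq: cofactor}
\det(H|_{\ker w})=\det H\cdot H^{-1}(w).
\end{equation}
Each class in $Pic(\ZZ)\otimes\R$ is $D(H,m)$ for a unique form $H$ and a unique function $m:V\to\R$, where
$$\pi^*D(H,m)=\beta^*H-\sum_{p\in V}m(p)\widetilde{B}_p .$$
We have $B_p=D(0,-3\cdot 1_{\{p\}})$ and $D(H,m)^3=\frac13\left(6\det H-\sum_p m(p)^3\right)$. For a subset $\ell\subset V$ we write $m(\ell)=\sum_{p\in\ell}m(p)$, and similarly for other functions.

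The elliptic subgroups of $E^3$ are the curves $E_v=\C v/\OO v$, with $v\in\Lambda$ primitive and taken up to units. Let $\ell\subset V$ be an affine line parallel to the class $\bar v\in V$. A unique translate $C_{v,\ell}$ of $E_v$ contains $\ell$, and it contains no other fixed point. Its strict transform covers a smooth rational curve $A_{v,\ell}\subset\ZZ$ with degree 3. Since $H\cdot E_v=H(v)$,
\begin{equation}\label{eq: degree}
D(H,m)\cdot A_{v,\ell}=\tfrac13\big(H(v)-m(\ell)\big).
\end{equation}
In the same way, a primitive form $w$ and an affine plane $\Pi\subset V$ parallel to $\ker\bar w$ determine a fiber of $w$, and hence a smooth surface $S_{w,\Pi}\subset\ZZ$ of class $D(|w|^2,1_\Pi)$.

Completing $v$ to a basis of $\Lambda$, we see that $A_{v,\ell}$ is the transversal intersection of two such surfaces. Both have degree $-1$ on it by \eqref{eq: degree}. So $A_{v,\ell}$ is of type $(-1,-1)$, as in \cite[Proposition 2.2]{Og}.

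\subsection{A criterion for nefness}

\begin{prop}\label{prop: nef}
Let $H$ be positive definite and $m>0$. Assume that:
\begin{enumerate}
\item $H(v)\geq m(\ell)$ for every curve $A_{v,\ell}$;
\item there are surfaces $S_i=S_{w_i,\Pi_i}$ and numbers $q_i>0$ such that $H=\sum_iq_i|w_i|^2$ and $\sum_{i:\,p\in\Pi_i}q_i>m(p)$ for every $p\in V$;
\item $\sum_{p\in\Pi_i}m(p)^2<2\det(H|_{\ker w_i})$ for every $i$.
\end{enumerate}
Then $D=D(H,m)$ is nef. The irreducible curves on which it has degree zero are the $A_{v,\ell}$ with $H(v)=m(\ell)$.
\end{prop}

\begin{proof}
By (1) it suffices to show that an irreducible curve $C$ with $D\cdot C\leq0$ is one of the $A_{v,\ell}$. It does not lie in a plane $B_p$, because $D$ has degree $m(p)>0$ on the lines of $B_p$. It meets some $B_p$, since otherwise $3D\cdot C=H\cdot\beta(\pi^{-1}C)>0$. By (2), $D$ is a linear combination with positive coefficients of the $S_i$ and of all the $B_p$. Hence $C$ lies on one of the surfaces $S=S_i$.

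The surface $S$ is the quotient by $\varphi$ of an Abelian surface $T$ blown up in nine points. The ramification formula gives $-3K_S\equiv\sum_pB_p|_S$, so $K_S\cdot C<0$. By (3) we have $(D|_S)^2>0$. Moreover $D|_S$ has positive product with the nef class $D(H,0)|_S$. The Hodge index theorem now gives $C^2<0$.

Therefore $C$ is a smooth rational curve with $K_S\cdot C=-1$, that is $\sum_pB_p\cdot C=3$. The cyclic triple cover $\pi^{-1}(C)\to C$ is thus branched in at most three points, and its components have geometric genus at most one. Since $T$ contains no rational curves, $\beta(\pi^{-1}C)$ is a translate of an elliptic subgroup. It passes through a fixed point, so it is some $C_{v,\ell}$.
\end{proof}

The role of elliptic curves here is analogous to the one they play for Seshadri constants on $E\times E$ in \cite{BS}.

\section{Projective models of $\ZZ$}\label{sec: models}

In this section $H_0=|x_1|^2+|x_2|^2+|x_3|^2$ is the standard form on $\C^3$, and we use the lattices
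$$\Lambda_1=\{x\in\OO^3: x_1\equiv x_2\equiv x_3 \bmod\theta\}\ \subset\ \Lambda_2=\{x\in\OO^3: x_1+x_2+x_3\equiv0\bmod\theta\}.$$
Their determinants are 9 and 3. Identifying $a\in\C^3$ with the form $\sum a_ix_i$, their duals are $\theta^{-1}\Lambda_2$ and $\theta^{-1}\Lambda_1$ respectively.

Up to units, the minimal vectors of $\Lambda_1$ are the twelve vectors of norm 3
$$N=\{\theta e_1,\theta e_2,\theta e_3\}\cup\{(1,\zeta^a,\zeta^b): a,b\in\F_3\}.$$
They fall into four orthogonal \emph{frames}: the $\theta e_i$, and the three triples on which $a+b$ is constant. The minimal vectors of $\Lambda_2$ are the nine vectors of norm 2
$$R=\{e_1-\zeta^ke_2,\ e_2-\zeta^ke_3,\ e_3-\zeta^ke_1: k\in\F_3\}.$$
They satisfy $\sum_{r\in R}rr^*=6I$. We put $U=\Lambda_1/\theta\Lambda_2$, which is a plane in $\Lambda_2/\theta\Lambda_2$.

\begin{prop}\label{prop: models}
There are birational morphisms $\ZZ\to X_{108}$ and $\ZZ\to X_{117}$ onto projective 3-folds which contract the following pairwise disjoint curves to nodes, and are isomorphisms elsewhere.
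\begin{enumerate}
\item For $X_{108}$, with $\Lambda=\Lambda_1$: the 108 curves $A_{v,\ell}$ with $v\in N$.
\item For $X_{117}$, with $\Lambda=\Lambda_2$: the 81 curves $A_{v,\ell}$ with $v\in R$, and the 36 curves $A_{v,\ell}$ with $v\in N$ and $\ell\subset U$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Proposition \ref{prop: nef} with $H=H_0$, computing the determinants in condition (3) by \eqref{eq: cofactor}.

For $\Lambda_1$ let $m=1$. Condition (1) holds, with equality exactly for $v\in N$. Take the nine forms $r/\theta$, $r\in R$, each with its three planes and with $q=1/6$. Then $\sum q_i|w_i|^2=H_0$, and each point gets weight $3/2>1$. Condition (3) reads $9<12$. Finally $D^3=9$.

For $\Lambda_2$ let $m=1$ on $U$ and $m=1/2$ elsewhere. If $v\notin\Lambda_1$, then $\ell$ meets $U$ once and $m(\ell)=2\leq H_0(v)$. If $v\in\Lambda_1$, then $\ell$ is parallel to $U$ and $m(\ell)\leq3\leq H_0(v)$. Equality holds exactly for the listed curves. Take the forms $x_1,x_2,x_3$, each with its three planes and with $q=2/9$, and the nine forms $r\in R$, each with the plane $U$ and with $q=1/18$. Then $\sum q_i|w_i|^2=\frac23H_0+\frac13H_0$. The points of $U$ get weight $7/6>1$, and the others get $2/3>1/2$. Condition (3) reads $9/2<6$ for the $x_i$ and $9<12$ for the $r$. Finally $D^3=9/4$.

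In both cases $D$ is a nef and big $\mathbb{Q}$-divisor. By the base point free theorem \cite[Theorem 3.3]{KM}, a multiple of $D$ defines a birational morphism onto a normal variety which contracts exactly the listed curves. They are of type $(-1,-1)$, so it remains to show that they are disjoint.

This is clear for two curves with the same $v$. For $v\neq v'$ it suffices to show that $C_{v,\ell}$ and $C_{v',\ell'}$ meet only in fixed points, since the blow up separates their tangent directions. If their intersection is not empty, it is a $\varphi$-invariant coset of $E_v\cap E_{v'}$. Let $w$ be a primitive form vanishing on $v$ and $v'$. The order $n$ of $E_v\cap E_{v'}$ is the index of $\OO v+\OO v'$ in $\Lambda\cap\ker w$. Hence $n$ is a norm from $\OO$, so $n\neq2$, and
$$n\cdot\det H_0\cdot H_0^{-1}(w)=\det \mathrm{Gram}(v,v')\leq H_0(v)H_0(v')\leq 9 .$$
If $n=1$, the intersection is a single point, which is fixed. This is always the case for $\Lambda_1$, where $\det H_0\cdot H_0^{-1}(w)\geq6$.

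For $\Lambda_2$ we have $\det H_0=3$ and $H_0^{-1}(w)\geq1$. The only other possibility is therefore $n=3$, $H_0^{-1}(w)=1$ and $v,v'\in N$, so that $\ell,\ell'\subset U$. If $\ell=\ell'$, the intersection is $\ell$. If $\ell\neq\ell'$, a common point would put both curves in one fiber of $w$, so $\bar w$ would vanish on $U$. This means $w\in\Lambda_2$, whence $H_0^{-1}(w)\geq2$, a contradiction.
\end{proof}

Each contracted curve defines a linear form on $Pic(\ZZ)\otimes\R$. We now write these forms in convenient coordinates.

\subsection{The first model}\label{sec: first}

The vectors $(1,1,1)$, $\theta e_2$, $\theta e_3$ are a basis of $\Lambda_1$. In this basis, modulo $\theta$, the vectors of $N$ become
$$(0,1,0),\qquad (0,0,1),\qquad (0,-1,-1),\qquad (1,-a,-b).$$
These represent all the points of $\PP(V)$ except $o=(0:1:-1)$, and the frames lie on the four lines through $o$. We change to coordinates $(p_1,p_2,p_3)$ on $V$ in which $o=(0:1:0)$. The frames are then
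$$\{(1:0:0),(1:1:0),(1:-1:0)\}\qquad\mbox{and}\qquad\{(r:c:1):c\in\F_3\},\quad r\in\F_3 .$$

A Hermitian form $H$ is determined by its values on $N$. Indeed the $\theta e_i$ give its diagonal, and the other entries are Fourier coefficients of $(a,b)\mapsto H(1,\zeta^a,\zeta^b)$. The sum of the values on each frame is $3\,\mathrm{tr}H$. Comparing dimensions we obtain:
\begin{equation}\label{eq: frames}
\mbox{the twelve values are arbitrary, provided that the four frame sums agree.}
\end{equation}

Let $\Ss_0$ be the set of the 18 curves with direction $(1:\pm1:0)$. If $D(H,m)$ vanishes on $\Ss_0$, then the sums of $m$ along the lines of these two directions are constant. Equivalently, the Fourier expansion of $m$ involves no nontrivial character which is trivial on one of the two directions. So $\Ss_0^\perp$ is given by
$$m=m_0+\sum_{r\in\F_3}g_r(p_1-rp_3)+\sum_{c\in\F_3}g_c(p_2-cp_3),\qquad H(1:\pm1:0)=3m_0 .$$
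Here $m_0\in\R$, and the three \emph{rows} $r$ and the three \emph{columns} $c$ carry six independent functions $\F_3\to\R$, each with sum zero. By \eqref{eq: frames}, $\dim\Ss_0^\perp=1+12+7=20$.

Let $(r,c;i,j)$ denote the curve with direction $(r:c:1)$ whose line is $p_1-rp_3=i$, $p_2-cp_3=j$. On $\Ss_0^\perp$ its degree is
\begin{equation}\label{eq: forms 108}
t_{rc}-g_r(i)-g_c(j),\qquad\mbox{where } t_{rc}=\tfrac13H(r:c:1)-m_0 .
\end{equation}

\subsection{The second model}\label{sec: second}

Consider the map
$$\Lambda_2\to\F_3\times\F_3^2,\qquad x\mapsto\big(x_2-x_1;\ x_3,\ (x_1+x_2+x_3)/\theta\big)\bmod\theta .$$
It sends the vectors of $R$, in the order in which they were listed, to $(1;0,k)$, $(1;-1,k)$ and $(1;1,k)$. So it identifies $V$ with $\F_3\times U$, and for each $u\in U$ there is one $r_u\in R$ with class $(1;u)$. The nine values $h(u)=H(r_u)$ are coordinates on the space of Hermitian forms, since the matrices $r_ur_u^*$ are linearly independent.

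Each $v\in N$ is orthogonal to three of the $r_u$, and their indices form a line $\lambda_v\subset U$ parallel to $\bar v$. For $v=\theta e_i$ the class is $(0;0,1)$, and $\lambda_v$ is one of the three lines with that direction. For $v=(1,\zeta^a,\zeta^b)$ the class is $(0;1,-a-b)$, and $\lambda_v=\{(0,a),(-1,b-a),(1,-b)\}$. Each of the twelve lines of $U$ occurs once. Comparing entries gives $\sum_{u\in\lambda_v}r_ur_u^*=3I-vv^*$, so
\begin{equation}\label{eq: H on N}
H(v)=\tfrac12h(U)-h(\lambda_v).
\end{equation}

We define four functions on $U$ by
$$f_1(u)=m(1;u),\qquad f_2(u)=m(-1;u),\qquad P(u)=m(0;-u),\qquad Q(u)=-h(-u).$$
Let $u\mapsto u_d$, $d=1,\dots,4$, be the four nonzero linear forms on $U$ up to sign. There are unique expansions
$$P(u)=\bar P+\sum_dP_d(u_d),\qquad Q(u)=\bar Q+\sum_dQ_d(u_d),$$
where $\bar P,\bar Q\in\R$ and $P_d,Q_d:\F_3\to\R$ have sum zero. Put $\kappa=\bar P+\bar Q/2$. Then $f_1,f_2,P_d,Q_d,\kappa,\bar Q$ are coordinates on $Pic(\ZZ)\otimes\R$.

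The line through $(1;y)$ and $(-1;z)$ contains $(0;-y-z)$ and has direction $(1;z-y)$. By \eqref{eq: degree} and \eqref{eq: H on N}, the 117 curves define, up to nonzero factors, the following $81+36$ forms, which we also use as their names:
\begin{align}
[y,z]&=f_1(y)+f_2(z)+P(y+z)+Q(y-z),&& y,z\in U,\label{eq: forms 81}\\
[d;i,j]&=P_d(i)-Q_d(j)+\kappa,&& 1\leq d\leq4,\ \ i,j\in\F_3.\label{eq: forms 36}
\end{align}

\begin{rem}
Freitag and Salvati Manni \cite{FS} found an intersection of two cubics in $\PP^5$ with 108 nodes which has a rigid projective small resolution of Euler number 72. These are also the invariants of $X_{108}$. We do not prove, and do not need, that the two varieties coincide.
\end{rem}

\section{Other Calabi--Yau 3-folds}\label{sec: other}

We use the following known result. The criterion and the invariants are in \cite[Lemmas 8.1, 8.2, 8.7]{Fr}, and the unobstructedness of the deformations is proved in \cite{Ka}, \cite{Ti}.

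\begin{lemma}\label{lemma: Friedman}
Let $Y$ be a Calabi--Yau 3-fold and let $Y\to\overline{Y}$ contract $n$ disjoint curves $C_i$ of type $(-1,-1)$ to nodes. Assume that their classes span a subspace of dimension $r$ of $H_2(Y,\R)$, and satisfy a relation $\sum\lambda_i[C_i]=0$ with all $\lambda_i\neq0$. Then $\overline{Y}$ has a smoothing. Its smooth fibers have trivial canonical bundle, $h^{1,0}=h^{2,0}=0$, $b_2=b_2(Y)-r$ and $b_3=b_3(Y)+2(n-r)$.
\end{lemma}

Let $X$ be $X_{108}$ or $X_{117}$, and let $\mathcal{C}$ be the set of curves contracted by $\ZZ\to X$.

\begin{defi}
A nonempty subset $\Ss\subset\mathcal{C}$ is \emph{admissible} if:
\begin{itemize}
\item[(A1)] no curve of $\mathcal{C}\setminus\Ss$ vanishes identically on $\Ss^\perp\subset Pic(\ZZ)\otimes\R$;
\item[(A2)] the class of each curve of $\Ss$ lies in the span of the classes of the other curves of $\Ss$.
\end{itemize}
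\end{defi}

No positivity is required in this definition, because we allow flops.

\begin{prop}\label{prop: transition}
Let $\Ss$ be admissible. After flopping some curves of $\mathcal{C}\setminus\Ss$, the curves of $\Ss$ can be contracted to the nodes of a projective 3-fold. This 3-fold has a smoothing which is a simply connected projective Calabi--Yau 3-fold with
$$h^{1,1}=\dim\Ss^\perp,\qquad h^{2,1}=|\Ss|-36+\dim\Ss^\perp .$$
\end{prop}

\begin{proof}
For a divisor $L$ on $\ZZ$, let $X_L$ be the blow up of $X$ along an ideal sheaf isomorphic to the reflexive sheaf of the image of $L$. It is projective. Consider the node $xy=zw$ which is the image of $C\in\mathcal{C}$. Near this node the sheaf is analytically isomorphic to $(x,z)^k$ or to $(x,w)^k$, according to the sign of $L\cdot C$, with $k=|L\cdot C|$. So $X_L$ keeps the node if $L\cdot C=0$, coincides there with $\ZZ$ if $L\cdot C>0$, and with the flop of $C$ if $L\cdot C<0$.

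By (A1) there is an integral $L\in\Ss^\perp$ with nonzero degree on every curve of $\mathcal{C}\setminus\Ss$. Let $L'$ be the sum of an ample divisor and a large multiple of $L$. Then $Y=X_{L'}$ is a Calabi--Yau 3-fold obtained from $\ZZ$ by flops away from $\Ss$, and $Y\to X_L$ contracts exactly the curves of $\Ss$.

The 3-folds $Y$ and $\ZZ$ have the same Betti numbers. Strict transform identifies their Picard groups and preserves degrees on the curves of $\Ss$. So these curves satisfy the same relations on $Y$ as on $\ZZ$. By (A2), a general relation has no zero coefficient. Lemma \ref{lemma: Friedman}, with $r=36-\dim\Ss^\perp$, gives the smoothing and its Hodge numbers.

Since $H^2(X_L,\OO_{X_L})=0$, an ample line bundle on $X_L$ extends to the nearby fibers, which are thus projective. Finally, flops and conifold transitions only remove and insert submanifolds of real codimension at least 3. Hence the smoothing has the same fundamental group as $\ZZ$.
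\end{proof}

\section{The smoothings}\label{sec: smoothings}

\begin{theorem}\label{thm: main}
Let $a,b$ be integers with $a,b\geq7$ and $a+b\leq32$, or let $(a,b)$ be one of
$$(9,3),\quad(8,4),\quad(7,5),\quad(6,6),\quad(7,6),\quad(6,7).$$
Then there is a simply connected projective Calabi--Yau 3-fold with $(h^{1,1},h^{2,1})=(a,b)$, obtained from $\ZZ$ by flops and one conifold transition.
\end{theorem}

We construct a family of admissible sets in each of the two models, and then check that together they give all these pairs.

\subsection{Smoothings from the first model}

We use the notation of Section \ref{sec: first}, and write $\F_3=\{0,1,2\}$. Let $G$ be a bipartite graph on some of the three rows and three columns, in which every row has degree at most 2. Give each vertex $u$ a label $s_u\in\{0,1,2\}$. We may also mark one cycle $C$ of $G$, all of whose labels are at most 1. We assume that:
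\begin{itemize}
\item[(a)] every edge outside $C$ has an end with positive label;
\item[(b)] every vertex with positive label has degree at least 2, or has a neighbour with positive label.
\end{itemize}
Let $\Ss(G)$ consist of $\Ss_0$ and of the following curves, for each edge $rc$ of $G$: the curves $(r,c;i,j)$ with $0\leq i\leq s_r$ and $0\leq j\leq s_c$, and also $(r,c;2,2)$ if the edge lies in $C$.

\begin{prop}\label{prop: graphs}
The set $\Ss(G)$ is admissible. If $G$ has $e$ edges, the smoothing has
\begin{align*}
h^{1,1}&=20-e-\sum_us_u-(|C|-1),\\
h^{2,1}&=2+\sum_{\mathrm{edges}\ rc}s_rs_c+\sum_u(\deg u-1)s_u+1,
\end{align*}
where the last term of each formula is omitted if no cycle is marked.
\end{prop}

\begin{proof}
Put $\delta_u=g_u(2)-g_u(0)$. By \eqref{eq: forms 108}, $\Ss(G)^\perp$ is cut out of $\Ss_0^\perp$ by the following equations:
\begin{itemize}
\item $g_u$ is constant on $\{0,\dots,s_u\}$, for each vertex $u$;
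\item $\delta_r+\delta_c=0$, for each edge of $C$;
\item $t_{rc}=g_r(0)+g_c(0)$, for each edge of $G$.
\end{itemize}
The first group has rank $\sum s_u$. The second adds $|C|-1$, because $C$ has even length. The third adds $e$: we use at most two directions of each frame, so by \eqref{eq: frames} the $t_{rc}$ on the edges can be chosen freely. This gives $\dim\Ss(G)^\perp$. The formula for $h^{2,1}$ follows from
$$|\Ss(G)|=18+\sum_{rc}(s_r+1)(s_c+1)+|C|.$$

We check (A1). Each frame contains an unused direction. By \eqref{eq: frames} there is a form $H$ which vanishes on the used directions and is positive on the unused ones. Then $D(H,0)$ lies in $\Ss(G)^\perp$ and is nonzero on every curve of $\mathcal{C}$ with unused direction.

Now let $rc$ be an edge. The differences $g_u(i)-g_u(0)$ with $i>s_u$ are independent parameters on $\Ss(G)^\perp$, except that the $\delta_u$ with $u\in C$ agree up to sign. Hence $(r,c;i,j)$ vanishes identically only if $i\leq s_r$ and $j\leq s_c$, or if $i=j=2$ and both $r$ and $c$ lie on $C$. In the latter case the edge belongs to $C$, since $\deg r\leq2$.

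We check (A2). In a plane $p_3=\mathrm{const}$, add the three curves of direction $(1:1:0)$ and subtract the three of direction $(1:-1:0)$. By \eqref{eq: degree} the resulting class does not depend on the plane. So every curve of $\Ss_0$ occurs in a relation. For a curve on an edge $rc$, we show that its equation follows from the others.
\begin{itemize}
\item If $s_r,s_c\geq1$ and $i\leq s_r$, $j\leq s_c$, it follows from the three other equations of a $2\times2$ subrectangle.
\item If exactly one label is positive, say $s_r$, and $i\leq s_r$, $j=0$, then $r$ lies on a second edge by (b). That edge forces $g_r$ to be constant on $\{0,\dots,s_r\}$, and any remaining curve $(r,c;i',0)$ determines $t_{rc}$.
\item By (a), the cases left are $(r,c;2,2)$ on an edge of $C$, and $(r,c;0,0)$ on an edge of $C$ with both labels zero. The other edges of $C$ imply $\delta_r+\delta_c=0$, and this makes the equations $(r,c;0,0)$ and $(r,c;2,2)$ equivalent.\qedhere
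\end{itemize}
\end{proof}

\begin{rem}
The empty graph gives $(20,2)$, and a single edge with labels $2,2$ gives $(15,6)$. These are the two pairs found in \cite{FG}.
\end{rem}

\subsection{Smoothings from the second model}

We use the notation of Section \ref{sec: second}. Choose $K\subset\{1,2,3,4\}$ with $k=|K|\geq2$, and for each $d\in K$ a partition of $\F_3$ into blocks. Let $\eta$ be the number of partitions with two blocks, and $\rho$ the number with one block. Let $\Ss_1$ be the set of curves $[d;i,j]$ with $d\in K$ and with $i,j$ in the same block.

Summing the three forms $[d;i,i]$ gives $3\kappa$. Hence $\Ss_1^\perp$ is given by
\begin{equation}\label{eq: base}
\kappa=0,\qquad P_d=Q_d \mbox{ and $P_d$ is constant on each block, for } d\in K .
\end{equation}
We call a rectangle $Y\times W\subset U\times U$ \emph{balanced} if $|Y|,|W|\geq2$ and, at every point of $\Ss_1^\perp$, the function
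$$\Gamma(y,z)=P(y+z)+Q(y-z)$$
restricts on $Y\times W$ to the sum of a function of $y$ and a function of $z$.

\begin{prop}\label{prop: rectangles}
Let $Y_1\times W_1,\dots,Y_n\times W_n$ be balanced, with the $Y_i$ pairwise disjoint and the $W_i$ pairwise disjoint. Then $\Ss=\Ss_1\cup\{[y,z]:(y,z)\in\bigcup_iY_i\times W_i\}$ is admissible, and the smoothing has
\begin{align*}
h^{1,1}&=35-2k-\eta-2\rho-\sum_i(|Y_i|+|W_i|-1),\\
h^{2,1}&=k-1+\eta+4\rho+\sum_i(|Y_i|-1)(|W_i|-1).
\end{align*}
\end{prop}

\begin{proof}
The set $\Ss_1$ has $3k+2\eta+6\rho$ elements, and by \eqref{eq: base} its rank is $1+2k+\eta+2\rho$. On $\Ss_1^\perp$, the equations of a balanced rectangle impose no condition on $P$ and $Q$. They determine $f_1|_{Y_i}$ and $f_2|_{W_i}$, up to adding a constant to the first and subtracting it from the second. So they add $|Y_i|+|W_i|-1$ to the rank, and the formulas follow.

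For (A1), note that $P$ and $Q$ are subject only to \eqref{eq: base}, so no further form \eqref{eq: forms 36} vanishes identically. A form $[y,z]$ outside the rectangles can be changed by varying one of the constants above, or a value of $f_1$ or $f_2$ at an unused point.

For (A2), the form $[d;i,i]$ is $3\kappa$ minus the other two diagonal forms with index $d$, and $3\kappa$ is also the sum of the diagonal forms of another index in $K$. For $i\neq j$ we have $[d;i,j]=[d;i,i]+[d;j,j]-[d;j,i]$. Finally, the alternating sum of the four forms of a $2\times2$ subrectangle of $Y_i\times W_i$ vanishes on $\Ss_1^\perp$, so it lies in the span of $\Ss_1$.
\end{proof}

\begin{lemma}\label{lemma: balanced}
A rectangle with $|Y|,|W|\geq2$ is balanced in each of the following cases.
\begin{enumerate}
\item $W=\{z,-z\}$, and for each $d\notin K$ either $z_d=0$ or $y_d$ is constant on $Y$.
\item $K=\{1,2,3\}$, $\rho=3$, and either $y_4$ is constant on $Y$ or $z_4$ is constant on $W$.
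\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq: base},
$$\Gamma(y,z)-\Gamma(y,-z)=\sum_{d\notin K}\big((P_d-Q_d)(y_d+z_d)-(P_d-Q_d)(y_d-z_d)\big).$$
In case (1) this does not depend on $y\in Y$. In case (2) we have $P_d=Q_d=0$ for $d\leq3$, so $\Gamma$ depends only on $y_4$ and $z_4$.
\end{proof}

\begin{rem}
For $k=\rho=4,3,2$ and $n=0$ we find $(19,19)$, $(23,14)$ and $(27,9)$. These are the Hodge numbers of Schoen's fiber products \cite{Sc} with zero, one and two fibers of type $I_3\times I_3$.
\end{rem}

\subsection{Proof of Theorem \ref{thm: main}}

By Proposition \ref{prop: transition} it suffices to give an admissible set for each pair.

\smallskip
\emph{Step 1: most pairs of height at least 22.} Let $K=\{1,\dots,k\}$ with $k=3$ or $4$, and let $1\leq n\leq4$. Take distinct pairs $W_i=\{\pm z^{(i)}\}$, with $z^{(1)}_4=0$. Let $Y_2,\dots,Y_n$ be pairs of points on distinct lines $y_4=\mathrm{const}$, and let $Y_1$ be any set of at least two of the remaining points. The rectangles are balanced by Lemma \ref{lemma: balanced}(1).

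The sum $\sum|Y_i|$ takes every value from $2n$ to 9, and $\eta$ takes every value from 0 to $k-\rho$. So Proposition \ref{prop: rectangles} gives all pairs $(a,b)$ with
$$a+b=34-k+2\rho-2n,\qquad k-1+4\rho+n\ \leq\ b\ \leq\ 2k+8+3\rho-n .$$
For $n=0$ the height is given by the same formula, and the range is $k-1+4\rho\leq b\leq2k-1+3\rho$. Taking $k=4$ for even heights and $k=3$ for odd heights, we obtain:
$$\begin{array}{|c|l|l|}
\hline
a+b&(\rho,n)&\mbox{values of }b\\
\hline
22&(0,4)&7,\dots,12\\
23&(0,4)&7,\dots,10\\
24&(0,3),(1,4)&7,\dots,15\\
25&(0,3),(1,4)&7,\dots,13\\
26&(0,2),(2,4)&7,\dots,18\\
27&(0,2),(1,3),(2,4)&7,\dots,16\\
28&(0,1),(2,3),(3,4)&7,\dots,21\\
29&(0,1),(2,3),(3,4)&7,\dots,19\\
30&(0,0),(1,1),(3,3),(4,4)&7,\dots,23\\
31&(1,1),(3,3)&7,\dots,20\\
32&(1,0),(2,1),(4,3)&7,\dots,10\mbox{ and }12,\dots,25\\
\hline
\end{array}$$

\smallskip
\emph{Step 2: five more pairs from the second model.} Let $K=\{1,2\}$ and $\rho=2$. Take a line $y_4=\mathrm{const}$ and a line $y_3=\mathrm{const}$, and remove their common point to get $Y_1$ and $Y_2$. Let $W_1$ and $W_2$ be the sets of nonzero points with $z_3=0$ and $z_4=0$ respectively. By Lemma \ref{lemma: balanced}(1) these rectangles are balanced, and they give $(21,11)$.

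Now let $K=\{1,2,3\}$ and $\rho=3$. Let $W_1$ be a pair of points on a line $z_4=\mathrm{const}$, and let $Y_2,\dots,Y_n$ be as in Step 1. By Lemma \ref{lemma: balanced}(2), the sets $Y_1$ and $W_2,\dots,W_n$ can be chosen freely among the remaining points. The following sizes $|Y_i|\times|W_i|$ use at most nine points on each side:
$$\begin{array}{ll}
(9,20):\ 3\times2,\ 2\times3,\ 2\times2,\ 2\times2;\qquad&(10,21):\ 5\times2,\ 2\times3,\ 2\times2;\\
(9,22):\ 5\times2,\ 2\times3,\ 2\times3;&(8,23):\ 5\times2,\ 2\times4,\ 2\times3.
\end{array}$$

\smallskip
\emph{Step 3: the other pairs with $a,b\geq7$.} Sixty pairs are left, and we obtain them from Proposition \ref{prop: graphs}. A word denotes a path with the given labels. A word in round brackets is an unmarked cycle, a word in square brackets is a marked cycle, and $+$ is disjoint union. Each graph below fits on three rows and three columns and satisfies (a) and (b). An entry $b\colon G$ in the line $a$ says that $G$ gives $(a,b)$.

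\begin{center}
\newcommand{\en}[2]{\mbox{$\mathbf{#1}\colon #2$}\quad\allowbreak}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|p{0.84\textwidth}|}
\hline
$a$&\\
\hline
14&\en{7}{0120}\\
\hline
13&\en{7}{212}\en{8}{1120}\\
\hline
12&\en{7}{22+11}\en{8}{2111}\en{9}{2120}\en{11}{0122}\\
\hline
11&\en{7}{211+11}\en{8}{22+12}\en{9}{2112}\en{10}{11120}\en{12}{1122}\en{14}{2220}\\
\hline
10&\en{7}{G_1}\en{8}{211+12}\en{9}{111+22}\en{10}{22+22}\en{11}{221+11}\en{13}{2122}\en{15}{01221}\en{17}{(2211)}\\
\hline
9&\en{7}{12+12+11}\en{8}{22+11+11}\en{9}{212+12}\en{10}{211+22}\en{11}{0121+12}\en{12}{221+12}\en{13}{222+11}\en{14}{11122}\en{16}{11221}\en{18}{2222}\\
\hline
8&\en{7}{[0000]+22}\en{8}{12+12+12}\en{9}{22+12+11}\en{10}{2111+12}\en{11}{212+22}\en{12}{1120+22}\en{13}{1122+11}\en{14}{222+12}\en{15}{2220+11}\en{16}{022111}\en{17}{21221}\en{19}{022210}\en{21}{G_2}\\
\hline
7&\en{7}{[1010]+12}\en{8}{[1100]+12}\en{9}{[1110]+11}\en{10}{22+12+12}\en{11}{22+22+11}\en{12}{2111+22}\en{13}{2120+22}\en{14}{1121+22}\en{15}{0122+22}\en{16}{222+22}\en{17}{2221+11}\en{18}{(2211)+11}\en{19}{21222}\en{20}{022211}\en{22}{22221}\en{24}{G_3}\\
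\hline
\end{tabular}
\end{center}

The three named graphs have vertices of degree 3, which we place among the columns.
\begin{itemize}
\item $G_1$ is $[1100]$ with a leaf of label 0 attached to a vertex of label 1.
\item $G_2$ is $(2211)$ with a leaf of label 1 attached to a vertex of label 2.
\item $G_3$ is the complete bipartite graph on three rows of labels $2,1,1$ and two columns of labels $2,1$.
\end{itemize}
For example, $[1100]+12$ has $e=5$, $\sum s_u=5$ and $|C|=4$. So $h^{1,1}=20-5-5-3=7$ and $h^{2,1}=2+3+2+1=8$.

\smallskip
\emph{Step 4: heights 12 and 13.} The marked hexagons
$$[000000],\quad[100000],\quad[101000],\quad[101010],\quad[110000],\quad[110100]$$
give $(9,3)$, $(8,4)$, $(7,5)$, $(6,6)$, $(7,6)$ and $(6,7)$ respectively.\qed

\section{Conclusions}

The two smoothings of \cite{FG} belong to a much larger family. Once $\ZZ$ is contracted to a model with many nodes, projectivity follows from a linear condition on the curves, and the Hodge numbers are computed by counting relations. Two such models suffice to realize every pair with $h^{1,1},h^{2,1}\geq7$ and height at most 32. In particular there are simply connected Calabi--Yau 3-folds with Euler number $2$ and $-2$ at every odd height from 13 to 31, and with Euler number $6$ and $-6$ at every odd height from 17 to 31.

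The region is symmetric under the exchange of the two Hodge numbers. We do not know whether any two of our 3-folds are mirror to each other. Propositions \ref{prop: graphs} and \ref{prop: rectangles} also give many pairs outside the region, but we have not classified the admissible sets. Finally, Proposition \ref{prop: nef} is only a sufficient condition. It would be interesting to know whether the lines in the planes $B_p$ and the curves $A_{v,\ell}$ cut out the whole nef cone of $\ZZ$.

\begin{thebibliography}{CCM}

\bibitem[Ar]{Ar} M.A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. 64 (1968), 299--301.

\bibitem[BK]{BK} V. Batyrev, M. Kreuzer, \emph{Constructing new Calabi--Yau 3-folds and their mirrors via conifold transitions}, arXiv:0802.3376.

\bibitem[BS]{BS} T. Bauer, C. Schulz, \emph{Seshadri constants on the self-product of an elliptic curve}, arXiv:0806.4488.

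\bibitem[Be]{Be} A. Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, in: Classification of algebraic and analytic manifolds, Progr. Math. 39 (1983), 1--26.

\bibitem[CCM]{CCM} P. Candelas, A. Constantin, C. Mishra, \emph{Calabi--Yau threefolds with small Hodge numbers}, arXiv:1602.06303.

\bibitem[CD]{CD} P. Candelas, R. Davies, \emph{New Calabi--Yau manifolds with small Hodge numbers}, arXiv:0809.4681.

\bibitem[Da]{Da} R. Davies, \emph{The expanding zoo of Calabi--Yau threefolds}, arXiv:1103.3156.

\bibitem[FG]{FG} S.A. Filippini, A. Garbagnati, \emph{A rigid Calabi--Yau 3-fold}, arXiv:1102.1854.

\bibitem[FS]{FS} E. Freitag, R. Salvati Manni, \emph{Some ball quotients with a Calabi--Yau model}, arXiv:1204.3294.

\bibitem[Fr]{Fr} R. Friedman, \emph{On threefolds with trivial canonical bundle}, in: Complex geometry and Lie theory, Proc. Sympos. Pure Math. 53 (1991), 103--134.

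\bibitem[Ka]{Ka} Y. Kawamata, \emph{Unobstructed deformations: a remark on a paper of Z. Ran}, J. Algebraic Geom. 1 (1992), 183--190.

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KS]{KS} M. Kreuzer, H. Skarke, \emph{Complete classification of reflexive polyhedra in four dimensions}, Adv. Theor. Math. Phys. 4 (2000), 1209--1230.

\bibitem[Na]{Na} Y. Namikawa, \emph{Stratified local moduli of Calabi--Yau threefolds}, Topology 41 (2002), 1219--1237.

\bibitem[Og]{Og} K. Oguiso, \emph{On certain rigid fibered Calabi--Yau threefolds}, Math. Z. 221 (1996), 437--448.

\bibitem[Sc]{Sc} C. Schoen, \emph{On fiber products of rational elliptic surfaces with section}, Math. Z. 197 (1988), 177--199.

\bibitem[SW]{SW} A. Strominger, E. Witten, \emph{New manifolds for superstring compactification}, Comm. Math. Phys. 101 (1985), 341--361.

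\bibitem[Ti]{Ti} G. Tian, \emph{Smoothing 3-folds with trivial canonical bundle and ordinary double points}, in: Essays on mirror manifolds, International Press, 1992, 458--479.

\end{thebibliography}

\end{document}
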